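# On the Sharp Suboptimality of Least Squares, with Application to Convex Bodies in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for lower bounds on the risk of Least Squares whose constants do not deteriorate as the entropy exponent of the class grows. We apply it to the estimation of a convex subset of the unit ball of $\mathbb R^d$, $d\ge 6$, from $n$ noisy support function measurements in random directions. At unit noise level, the worst-case squared error of Least Squares is
$$\Theta\big(n^{-4/(d-1)}+\min\{n^{-2/(d-1)},\,1/d\}\big),$$
with absolute constants and no logarithms. This holds for every $n$ in the empirical loss, and for $n\ge C^d$ in the population loss. In the latter range the minimax risk is $\Theta(d^{-2}n^{-4/(d+3)})$. The previously known rates were $\tilde\Theta_d(n^{-2/(d-1)})$ and $\Theta_d(n^{-4/(d+3)})$.

**Keywords.** Least squares, support function, non-Donsker regime, metric entropy, dependence on the dimension.

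## 1 Introduction and main results

Suppose that we observe
$$Y_i=f^*(X_i)+\sigma z_i,\qquad i=1,\dots,n,$$
where the $X_i$ are i.i.d. with law $\mathbb P$, the $z_i$ are i.i.d. $N(0,1)$ and independent of the design, and $f^*$ lies in a known class $\mathcal F$. A least squares estimator (LSE) is any
$$\hat f_n\in\operatorname*{argmin}_{f\in\mathcal F}\sum_{i=1}^n (Y_i-f(X_i))^2 .$$
We measure its error in the $L^2$ norms $\|\cdot\|_{\mathbb P}$ and $\|\cdot\|_{\mathbb P_n}$, where $\mathbb P_n$ is the empirical measure of the design.

In the non-Donsker regime, the $\gamma$-entropy of $\mathcal F$ grows like $\gamma^{-p}$ with $p>2$. The minimax squared error is then of order $n^{-2/(p+2)}$ (Yang and Barron, 1999), but the general guarantee for the LSE is only $n^{-1/p}$ (Birgé and Massart, 1993). Kur, Rakhlin and Guntuboyina (2020), henceforth KRG, found conditions under which the slower rate is attained up to logarithms. They verified these conditions for support functions in $\mathbb R^d$, where $p=(d-1)/2$. Both their constants and their power of the logarithm depend on $d$.

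In this paper we determine the worst-case error of the LSE for support functions up to absolute constants, jointly in $n$, $d$ and $\sigma$ (Theorem 2). We also determine the minimax risk to the same precision (Theorem 3). We begin with the general criterion behind the lower bound.

Write $B_{\mathbb P}(f,t)$ and $B_\infty(f,t)$ for closed balls in $\mathcal F$, in $L^2(\mathbb P)$ and in the supremum norm. Let $\mathcal N_\infty(\gamma,\mathcal G)$ be the covering number of $\mathcal G$ in the supremum norm. Let $\mathcal N_{[\,]}(\gamma,\mathcal G)$ be the least number of brackets $[l,u]$ with $\int(u-l)\,d\mathbb P\le\gamma$ that cover $\mathcal G$. The Gaussian width, averaged over design and noise, is
$$\mathcal W(\mathcal G)=\mathbb E\sup_{f\in\mathcal G}\frac1n\sum_{i=1}^n z_if(X_i).$$
Throughout, $\epsilon=n^{-1/p}$, and "with high probability" means with probability at least $1-Cn^{-2}$.

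**Assumptions.** Fix $p_0>2$, $L\ge2$ and $a\in(0,1)$. For some $p\ge p_0$,
$$\sup_{f\in\mathcal F}\|f\|_\infty\le L^p,\qquad \log\mathcal N_\infty(\gamma,\mathcal F)\le (L/\gamma)^p\quad(0<\gamma\le1).\tag{1}$$
For parameters $\theta,t>0$, the regression function satisfies
$$\mathcal W\big(B_{\mathbb P}(f^*,\sqrt{\theta\sigma\epsilon})\big)\ge a\epsilon,\tag{2}$$
$$\log\mathcal N_{[\,]}\big(\theta\epsilon,\,B_\infty(g,\epsilon/\theta)\big)\le\theta n\qquad\text{for all } g\in B_{\mathbb P}(f^*,t).\tag{3}$$

**Theorem 1.** *There are $\theta,c\in(0,1)$, depending only on $p_0,L,a$, with the following property. If (1)–(3) hold and $\epsilon\le\theta\min\{1,\sigma,t\}$, then with high probability every LSE satisfies*
$$\min\big\{\|\hat f_n-f^*\|_{\mathbb P},\ \|\hat f_n-f^*\|_{\mathbb P_n}\big\}\ge ct .$$

### 1.1 The ideas behind the assumptions

Comparing the Gaussian widths of two balls around $f^*$ is the method of KRG, which builds on Chatterjee (2014). Condition (2) says that some functions correlate well with the noise and are close enough to $f^*$ to be competitive. Condition (3) rules out such functions within distance $t$ of $f^*$.

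The difference lies in how little (3) asks. It concerns the single scale $\epsilon$, and it asks for a small constant multiple of $n$ bits. The brackets are measured in $L^1$, so a set of small measure, depending on $g$, may be ignored. Moreover, a factor $C^p$ in an entropy bound changes the relevant scale only by the factor $C$. Geometric estimates may therefore lose factors exponential in the dimension.

### 1.2 Discussion: logarithms and dimension

The random-design assumptions of KRG provide a function $f_0$ with local entropy of order at least $\gamma^{-p}$. They also provide functions $f_{(m)}$ at distance $O(m^{-1/p})$ from $f_0$, whose $t$-balls have bracketing entropy $O(m\log^\beta(1/\gamma)(t/\gamma)^p)$. Assume (1) as well, let $\sigma=1$, and take $f^*=f_{(m)}$ with $m$ a large multiple of $\sqrt n$. Lemma 1 below and Sudakov's inequality give (2), and (3) holds with $t=cn^{-1/(2p)}(\log n)^{-\beta/p}$. Theorem 1 thus improves their Corollary 1 by the factor $(\log n)^{3(p/2-1)}$, and does not need $\mathcal F$ to be convex. In exchange, (1) uses the supremum norm where they use uniform $L^2$ entropy.

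For convex regression on a fixed domain, suboptimality up to logarithms is due to Kur, Gao, Guntuboyina and Sen (2024). Wang (2026) removed the logarithms and settled the critical dimension. Cheng and Zhang (2026) studied fixed strongly convex functions, relating the local width to the Hessian determinant. These results have dimension-dependent constants. For fixed $d$, the removal of logarithms in Theorem 2 is the support function analogue of Wang's result. Uniformity in $d$ requires new arguments, and reveals two further regimes.

## 2 Application: the sharp risk of Least Squares for noisy support function measurements

Let $\mathbb P$ be uniform on $\mathbb S^{d-1}$. The support function of a nonempty compact convex set $K$ is $h_K(u)=\max_{v\in K}\langle v,u\rangle$. We take $f^*=h_{K^*}$ with $K^*\in\mathcal C(1)$, the family of such sets inside the unit ball $B_d$. As in KRG, the LSE $\hat K_n$ minimizes over *all* compact convex sets.

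For $d\ge6$ and $\sigma=1$, Gardner, Kiderlen and Milanfar (2006) proved the upper bound $O_d(n^{-2/(d-1)})$ in fixed design. Guntuboyina (2012) showed that the minimax rate is $\Theta_d(n^{-4/(d+3)})$. Corollary 2 of KRG bounds the worst-case population risk of the LSE from below by $C_d\,n^{-2/(d-1)}(\log n)^{-\gamma_d}$.

In this section $c$, $C$ and the constants in $\asymp$ are absolute. Put
$$p=\frac{d-1}2,\qquad \epsilon=n^{-2/(d-1)},\qquad r_n=(1+\sigma^2)\epsilon^2+\min\{\sigma\epsilon,\,1/d\}.$$

**Theorem 2.** *Let $d\ge6$.*

*(a) For all $n\ge1$ and $\sigma>0$,*
$$\sup_{K^*\in\mathcal C(1)}\mathbb E\|h_{\hat K_n}-h_{K^*}\|_{\mathbb P_n}^2\asymp\min\{\sigma^2,r_n\}.$$

*(b) Let $n\ge C^d$ and $\sigma\ge1$. For each $K^*\in\mathcal C(1)$, with high probability every LSE satisfies $\|h_{\hat K_n}-h_{K^*}\|^2_{\mathbb P}\le Cr_n$. For some $K^*\in\mathcal C(1)$, with high probability every LSE satisfies $\|h_{\hat K_n}-h_{K^*}\|^2_{\mathbb P}\ge cr_n$.*

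The lower bound in (b) also holds in expectation, by nonnegativity. The upper bound cannot hold in expectation for every choice of LSE: with positive probability the design lies in a hemisphere, and then there are arbitrarily large minimizers.

For $\sigma=1$ there are three regimes:
$$r_n\asymp\begin{cases}n^{-4/(d-1)},& n\le d^{(d-1)/4},\\ 1/d,& d^{(d-1)/4}\le n\le d^{(d-1)/2},\\ n^{-2/(d-1)},& n\ge d^{(d-1)/2}.\end{cases}$$
In the last regime, the bound of KRG holds with $\gamma_d=0$ and an absolute constant in place of $C_d$. Across the middle regime the sample size is squared, yet the order of the error does not change.

**Theorem 3.** *For $d\ge2$, $\sigma\ge1$ and $n\ge C^d\sigma^2$,*
$$\inf_{\tilde h}\sup_{K^*\in\mathcal C(1)}\mathbb E\|\tilde h-h_{K^*}\|_{\mathbb P}^2\asymp\frac1{d^2}\Big(\frac{\sigma^2}{n}\Big)^{4/(d+3)},$$
*where the infimum is over all estimators.*

Thus, for $d\ge6$, $\sigma=1$ and $n\ge C^d$, the LSE is suboptimal by a factor of exact order $d^2n^{4/(d+3)}r_n$. This factor is always at least $cd^2$. To see this, use the first term of $r_n$ when $\log n\le d^2$, and the second otherwise. We do not treat fixed designs, the LSE for $d\le5$, or the population loss for $n<C^d$.

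## 3 Proofs

**Notation.** We abbreviate $\|\cdot\|=\|\cdot\|_{\mathbb P}$ and $\|\cdot\|_n=\|\cdot\|_{\mathbb P_n}$, and write $\langle\cdot,\cdot\rangle_n$ for the empirical inner product. The Euclidean norm is $|\cdot|$, and $S^\circ$ is the polar of $S$. The LSE minimizes
$$Q(f)=\|f-f^*\|_n^2-2\sigma\langle z,f-f^*\rangle_n .$$
Constants $c,C$ may change from line to line and are absolute unless stated otherwise. Nets are taken inside the set being covered, which costs at most a factor 2 in the radius.

We use two facts repeatedly. First, if $p\ge2$, then $A^p=n^{\log A/\log(1/\epsilon)}$ and $n\ge\epsilon^{-2}$. Hence
$$A^p\log n\le n^\nu\quad\text{once $\epsilon$ is below a threshold depending only on $A,\nu>0$.}\tag{4}$$
Second, let $T=\sup_f\frac1n\sum_i(\phi_f(X_i)+z_i\psi_f(X_i))$, where $|\phi_f|,|\psi_f|\le b$. Then
$$\Pr\big(|T-\mathbb ET|>Cb\sqrt{x/n}\big)\le4e^{-x}.\tag{5}$$
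This follows from Gaussian concentration given the design, and the bounded differences inequality for $\mathbb E[T\mid X_1,\dots,X_n]$.

### 3.1 Proof of Theorem 1

In this subsection, constants and the meaning of "small" may depend on $p_0,L,a$. Since $\epsilon\ge n^{-1/p_0}$, (4) gives
$$L^{2p}\sqrt{\log n/n}=o(\epsilon)\quad\text{as }\epsilon\to0,\text{ uniformly in }p\ge p_0.\tag{6}$$

**Lemma 1.** *Assume (1) and let $\epsilon$ be small. With high probability, for all $f,f'\in\mathcal F$,*
$$\|f-f'\|_n\le C(\|f-f'\|+\epsilon),\qquad \|f-f'\|\le C(\|f-f'\|_n+\epsilon).$$

*Proof.* Let $\lambda$ run over the numbers $2^jL\epsilon\le2L^p$, $j\ge0$. There are at most $n$ of them. For each, fix a $\lambda$-net of $\mathcal F$ in the supremum norm, of log-cardinality at most $H_\lambda=(2L/\min\{\lambda,1\})^p$.

Consider the sets $E=\{|g-g'|>3\lambda\}$ with $g,g'$ in this net. By Bernstein's inequality and a union bound, with high probability all of them satisfy
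$$\mathbb P_n(E)\le2\mathbb P(E)+C(H_\lambda+\log n)/n,$$
and the same holds with $\mathbb P$ and $\mathbb P_n$ exchanged. For $u=f-f'$ and each $\lambda$, one such $E$ satisfies $\{|u|>5\lambda\}\subset E\subset\{|u|>\lambda\}$. Also, pointwise,
$$u^2\le25L^2\epsilon^2+100\sum_\lambda\lambda^2\mathbf 1\{|u|>5\lambda\},\qquad\sum_\lambda\lambda^2\mathbf 1\{|u|>\lambda\}\le2u^2 .$$
Both claims follow by integration, because by (6),
$$\sum_\lambda\lambda^2\frac{H_\lambda+\log n}{n}\wedge\lambda^2\le C\epsilon^2+C\epsilon^2\sum_{j\ge0}2^{j(2-p_0)}+o(\epsilon^2)\le C\epsilon^2 .$$
Here each summand may be capped at $\lambda^2$ since probabilities are at most 1. We use the cap only for $\lambda=L\epsilon$. ∎

**Lemma 2.** *Assume (1) and let $\epsilon$ be small. Then $\mathcal W(\mathcal F)\le C\epsilon$. If (3) holds and $\epsilon\le\theta$, with $\theta$ small enough, then $\mathcal W(B_{\mathbb P}(f^*,t))\le a\epsilon/16$.*

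*Proof.* Let $\mathcal G\subset\mathcal F$ and $2L\le A\le1/\epsilon$. Take an $A\epsilon$-net $\mathcal N$ of $\mathcal G$ in the supremum norm, with $\log|\mathcal N|\le n(2L/A)^p$. Then
$$\mathcal W(\mathcal G)\le\mathcal W(\mathcal N)+\mathbb E\max_{g\in\mathcal N}\ \sup_{f\in B_\infty(g,A\epsilon)}\langle z,f-g\rangle_n.\tag{7}$$
Apply Dudley's integral given the design, using (6) for radii above 1. This gives
$$\mathcal W(\mathcal N)\le C\int_0^1\Big(\frac{2L\epsilon}{\max\{\gamma,A\epsilon\}}\Big)^{p/2}d\gamma+o(\epsilon)\le CA^{1-p_0/2}\epsilon+o(\epsilon).$$
The last term of (7) is at most $A\epsilon$, so $A=2L$ proves the first claim.

Now take $\mathcal G=B_{\mathbb P}(f^*,t)$ and $A=\theta^{-1/4}$. For each $g\in\mathcal N$, subtract $g$ from the brackets in (3) and truncate them at $\pm A\epsilon$. If $l\le f-g\le u$, then
$$\langle z,f-g\rangle_n\le\frac1n\sum_i\big(z_i^+u(X_i)-z_i^-l(X_i)\big).$$
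The summands are i.i.d., have mean at most $\theta\epsilon$, and are bounded in absolute value by $A\epsilon|z_i|$. By the sub-Gaussian maximal inequality, the last term of (7) is at most
$$\theta\epsilon+CA\epsilon\sqrt{(2L/A)^p+\theta}\le C(A^{1-p_0/2}+\theta^{1/4})\epsilon .$$
Taking $\theta$ small proves the second claim. ∎

*Proof of Theorem 1.* Let $\theta$ be small. By (2), (5), (6) and Lemma 1, with high probability some $f\in\mathcal F$ satisfies $\langle z,f-f^*\rangle_n\ge a\epsilon/2$ and $\|f-f^*\|_n^2\le C(\theta\sigma\epsilon+\epsilon^2)$. Since $\epsilon\le\theta\sigma$, this gives $Q(f)\le-a\sigma\epsilon/2$.

By Lemma 2, (5) and (6), with high probability $\langle z,f-f^*\rangle_n\le a\epsilon/8$ throughout $B_{\mathbb P}(f^*,t)$. So $Q\ge-a\sigma\epsilon/4$ on that ball, and every LSE has $\|\hat f_n-f^*\|>t$. Lemma 1 then gives $\|\hat f_n-f^*\|_n\ge t/C-\epsilon\ge ct$. ∎

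### 3.2 Proof of Theorem 2

Let $\mathcal H$ be the cone of all support functions, extended homogeneously to $\mathbb R^d$. Norms of functions are always taken on the sphere. Put $\mathcal H(\lambda)=\{h\in\mathcal H:\|h\|\le\lambda\}$. The next lemma contains two versions of the theorem of Bronshtein (1976), and is proved in the Appendix.

**Lemma 3.** *Let $0<\gamma\le1$.*

*(i) Every $h\in\mathcal H(1)$ has $\|h\|_\infty\le\sqrt{2d}$, and $\log\mathcal N_\infty(\gamma,\mathcal H(1))\le(C/\gamma)^p$.*

*(ii) For any origin-symmetric convex body $S\subset\mathbb R^d$, the functions $h_K$ with $K\subset S^\circ$ have $\gamma$-entropy at most $(C/\gamma)^p$ in the supremum norm on $S$.*

So for each fixed $\lambda\ge1$, the class $\mathcal H(\lambda)$ satisfies (1) with $p_0=5/2$ and with $L$ independent of $d$.

Our hard bodies are $\ell_2$-sums of polygons. Let $q=\lfloor d/2\rfloor$. Write $x\in\mathbb R^d$ as $(x^1,\dots,x^q,x')$, with $x^j\in\mathbb R^2$ and $x'\in\mathbb R^{d-2q}$. For $m\ge4$, let $\Pi_m$ be a regular $m$-gon inscribed in the unit circle, and set
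$$h_m(x)=\Big(\sum_{j=1}^q h_{\Pi_m}(x^j)^2+|x'|^2\Big)^{1/2},\qquad t_m=\frac1{m^2\sqrt d}.$$
The function $h_m$ is sublinear and at most $|x|$, so it is the support function of a member of $\mathcal C(1)$.

**Lemma 4 (The polygon lemma).**

*(i) There is a constant function $w\in[1/2,1]$ with $\|h_m-w\|\le C_1t_m$, where $C_1$ is absolute.*

*(ii) For each $\theta\in(0,1)$ there is $\eta\in(0,1)$, depending only on $\theta$, with the following property. If $g\in\mathcal H$, $\|g-h_m\|\le\eta t_m$ and $\epsilon\le\theta\eta t_m$, then*
$$\log\mathcal N_{[\,]}\big(\theta\epsilon,\{h\in\mathcal H:\|h-g\|_\infty\le\epsilon/\theta\}\big)\le\theta\epsilon^{-p}.$$

We prove Lemma 4 in Section 3.3 and now deduce the theorem. Write $h^*=h_{K^*}$ and $\hat h=h_{\hat K_n}$.

The vectors $(h(X_i))_{i\le n}$, $h\in\mathcal H$, form a closed convex cone. Indeed, they are the vectors $(\langle v_i,X_i\rangle)_{i\le n}$ with $\langle v_j,X_i\rangle\le\langle v_i,X_i\rangle$ for all $i,j$, so the cone is polyhedral. The fitted vector is the projection of $Y$ onto this cone. It is therefore 1-Lipschitz in $Y$, and for all $h\in\mathcal H$,
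$$\langle Y-\hat h,h\rangle_n\le0,\qquad\langle Y-\hat h,\hat h\rangle_n=0,\qquad Q(h)-Q(\hat h)\ge\|h-\hat h\|_n^2.\tag{8}$$
In Steps 1–3 we assume that $\epsilon$ is small, which holds when $n\ge C^d$.

**Step 1: reduction to a bounded class.** Apply Lemmas 1 and 2 and (5) to $\mathcal H(1)$, and use homogeneity. With high probability,
$$\|h\|_n\asymp\|h\|\quad\text{and}\quad|\langle z,h\rangle_n|\le C\epsilon\|h\|_n\qquad\text{for all }h\in\mathcal H.\tag{9}$$
By (8), $\|\hat h\|_n^2=\langle h^*+\sigma z,\hat h\rangle_n$. So on the event (9),
$$\|\hat h\|_n\le\|h^*\|_n+C\sigma\epsilon.\tag{10}$$
If $\sigma\epsilon\le1$, every LSE therefore lies in $\mathcal F:=\mathcal H(C_0)$, for an absolute $C_0\ge1$. From now on we use Lemma 1 and Theorem 1 with this $\mathcal F$.

**Step 2: the error at a ball.** Suppose that $h^*\equiv w\in[0,1]$ and $\sigma\epsilon\le1$. We claim that, with high probability,
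$$\|\hat h-w\|_n^2\le C\big((1+\sigma^2)\epsilon^2+1/d\big).\tag{11}$$
We combine rotation invariance with the principle that the LSE has small variance (Kur, Putterman and Rakhlin, 2023).

Put $\gamma=A(1+\sigma)\epsilon$, with $A$ a large absolute constant. If $\gamma>1$, then (11) follows from (10). Otherwise, take a $\gamma$-net $\mathcal N$ of $\mathcal F$ in the supremum norm, with $\log|\mathcal N|\le(2L/\gamma)^p$.

The average of $\|g-g\circ U\|^2$ over rotations $U$ is $2\|g-\mathbb Pg\|^2$. So each $g\in\mathcal N$ has a deterministic rotated copy $g'$ with $\|g-g'\|\ge\|g-\mathbb Pg\|$. Let $Q_g$ be the minimum of $Q$ over the compact set $B_\infty(g,\gamma)$. The model and $\mathcal F$ are rotation invariant, so $\mathbb EQ_g=\mathbb EQ_{g'}$. Apply (5) with $b=Cd(1+\sigma)$. With high probability, for all $g\in\mathcal N$,
$$|Q_g-Q_{g'}|\le Cd(1+\sigma)\Big[\Big(\frac{2L}{A(1+\sigma)}\Big)^{p/2}+\sqrt{\frac{\log n}n}\Big]\le\frac1d .$$
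For the first term we used $p/2\ge1$ and took $A$ large. For the second we used $1+\sigma\le1/\epsilon\le n^{2/5}$ and (4).

Choose $g\in\mathcal N$ within $\gamma$ of $\hat h$. Then $Q_g=Q(\hat h)$, so some $h\in B_\infty(g',\gamma)$ has $Q(h)\le Q(\hat h)+1/d$. By (8), $\|h-\hat h\|_n\le d^{-1/2}$, and hence $\|g-g'\|_n\le2\gamma+d^{-1/2}$. The constant $\mathbb Pg$ belongs to $\mathcal F$, so two applications of Lemma 1 give
$$\|\hat h-\mathbb P_n\hat h\|_n\le\gamma+\|g-\mathbb Pg\|_n\le\gamma+C(\|g-g'\|+\epsilon)\le C(\gamma+d^{-1/2}).$$
Finally, (8) with $h\equiv1$, together with (9) and (10), gives
$$w-C\sigma\epsilon\le\mathbb P_n\hat h\le\|\hat h\|_n\le w+C\sigma\epsilon .$$
This proves (11).

**Step 3: the upper bounds.** If $\sigma\epsilon>1$, then (9) and (10) bound both squared losses by $C\sigma^2\epsilon^2$. Suppose that $\sigma\epsilon\le1$. By (8)–(10),
$$\|\hat h-h^*\|_n^2\le\sigma\langle z,\hat h-h^*\rangle_n\le C\sigma\epsilon .$$
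Next, let $w=\mathbb Ph^*\in[0,1]$. Since $h^*$ is 1-Lipschitz, the Poincaré inequality on the sphere gives $\|h^*-w\|^2\le1/(d-1)$. Let $\hat h_w$ be an LSE for the data $w+\sigma z$. The Lipschitz property of the projection gives
$$\|\hat h-h^*\|_n\le\|\hat h_w-w\|_n+2\|h^*-w\|_n .$$
By (11) and Lemma 1, the square of the right side is at most $C((1+\sigma^2)\epsilon^2+1/d)$. Together the two bounds give $\|\hat h-h^*\|_n^2\le Cr_n$ with high probability. Lemma 1 transfers this to the population loss, proving the upper bound in (b).

For (a), we always have $\|\hat h-h^*\|_n\le\sigma\|z\|_n$. By Cauchy–Schwarz, the exceptional event contributes at most $C\sigma^2/n\le Cr_n$ to the risk. The same inequality bounds the risk by $\sigma^2$ for every $n$. This also covers the case where $\epsilon$ is not small, since then $\sigma^2\le Cr_n$.

**Step 4: two elementary lower bounds.** Here $n$ is arbitrary. For $X\sim\mathbb P$ and a unit vector $v$, the variable $1-\langle X,v\rangle^2$ has the $\mathrm{Beta}(p,1/2)$ law. So for $0<\gamma\le1$,
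$$\mu(\gamma):=\Pr\big(\langle X,v\rangle>\sqrt{1-\gamma}\big)=c_d\gamma^p\int_0^1\frac{y^{p-1}\,dy}{\sqrt{1-\gamma y}}\le\gamma^p\mu(1)=\frac{\gamma^p}2.\tag{12}$$
Let $\rho=\sqrt{1-\epsilon}$, so that $\epsilon/2\le1-\rho\le\epsilon$. Call $i$ *isolated* if $\langle X_i,X_j\rangle\le\rho$ for all $j\ne i$. By (12), this has probability $\pi_0\ge1/2$.

Let $I$ be the set of isolated $i$ with $z_i>0$. For $0\le\delta\le1-\rho$, let $h^\delta$ be the support function of
$$\operatorname{conv}\big(\rho B_d\cup\{(\rho+\delta)X_i:i\in I\}\big).$$
Then $h^\delta(X_i)=\rho+\delta\mathbf 1\{i\in I\}$. Taking $\delta=1-\rho$ shows that $\mathcal G_0=\{h\in\mathcal H:\rho\le h\le1\text{ on }\mathbb S^{d-1}\}$ satisfies
$$\mathcal W(\mathcal G_0)\ge\pi_0(1-\rho)/\sqrt{2\pi}\ge\epsilon/11.\tag{13}$$

*The set $K^*=\{0\}$.* By (8), $\|\hat h\|_n\ge\sigma\sup_{h\in\mathcal G_0}\langle z,h\rangle_n$. So the empirical risk is at least $c\sigma^2\epsilon^2$. If $\epsilon$ is small, then by (5) and (9), $\|\hat h\|^2\ge c\sigma^2\epsilon^2$ with high probability.

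*The set $K^*=\rho B_d$.* With $\delta=\min\{\sigma,\epsilon\}/2$,
$$-2\sigma\big(\mathbb E\|\hat h-h^*\|_n^2\big)^{1/2}\le\mathbb EQ(\hat h)\le\mathbb EQ(h^\delta)=\pi_0\Big(\frac{\delta^2}2-\frac{2\sigma\delta}{\sqrt{2\pi}}\Big)\le-\frac{\sigma\delta}4 .$$
So the empirical risk is at least $c\min\{\sigma,\epsilon\}^2$.

Put $\tau=\min\{\sigma\epsilon,1/d\}$. For any fixed $C_2$, these two examples prove the lower bounds in (a) and (b) when $\tau\le C_2(1+\sigma^2)\epsilon^2$.

**Step 5: the main lower bound.** Suppose now that $\tau>C_2(1+\sigma^2)\epsilon^2$, where $C_2\ge1$ will be chosen last. Then
$$r_n\le2\tau,\qquad\sigma\epsilon\le1,\qquad\epsilon\le\sigma/C_2,\qquad\epsilon\le\sqrt{\tau/C_2}.$$
Take $\theta$ from Theorem 1 with $a=1/22$, and $\eta$ from Lemma 4. Let $m\ge4$ be the least integer with $C_1t_m\le\frac12\sqrt{\theta\sigma\epsilon}$. If $m=4$, then $t_m=d^{-1/2}/16$. Otherwise $t_m\ge t_{m-1}/2\ge c\sqrt{\sigma\epsilon}$. In both cases
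$$t:=\eta t_m\ge c\sqrt\tau,$$
with $c$ independent of $C_2$. For large $C_2$, therefore, $\epsilon$ is small and $\epsilon\le\theta\min\{1,\sigma/4,t\}$.

Let $h^*=h_m$, and take $w$ from Lemma 4(i). Every member of $w\mathcal G_0$ is within $\epsilon+C_1t_m\le\sqrt{\theta\sigma\epsilon}$ of $h_m$, so (13) gives (2). Lemma 4(ii) gives (3). By Step 1, with high probability every LSE over $\mathcal H$ is an LSE over $\mathcal F$. Theorem 1 now bounds both squared losses from below by $ct^2\ge cr_n$, with high probability. That probability is at least $1/2$ when $C_2$ is large, which gives the bound in expectation too. ∎

### 3.3 Proof of Lemma 4

**Part (i).** For $x\sim\mathbb P$, let $\phi_j$ be the signed angle between $x^j$ and the nearest vertex direction of $\Pi_m$. These angles are i.i.d. uniform on $[-\pi/m,\pi/m]$, and independent of the lengths $|x^j|$ and $|x'|$. Put $\nu=\mathbb E\sin^2\phi_1\le1/2$ and $w=\sqrt{1-\nu}$. Then
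$$h_m(x)^2-w^2=\nu|x'|^2-\sum_j|x^j|^2(\sin^2\phi_j-\nu).$$
The summands are orthogonal, $\sin^2\phi_j\le\pi^2/m^2$, and $\mathbb E|x^j|^4,\mathbb E|x'|^4\le8/d^2$. So $\|h_m-w\|\le2\|h_m^2-w^2\|\le C_1t_m$.

**Part (ii).** In the rest of this subsection, constants may depend on $\theta$, but not on $\eta,d,m,\epsilon$ or $g$. Put
$$s=\eta t_m,\qquad\beta=\theta^2/16,\qquad\Delta_x(v)=\tfrac12\big(g(x+v)+g(x-v)\big)-g(x).$$
The function $\Delta_x$ is nonnegative, even and convex. We show that around most points $x$, it is $O(s)$ on a set of large volume. Few such sets are then needed to cover most directions, and Lemma 3(ii) applies on each.

**Step 1: a random displacement that preserves $h_m$.** Let $b=\tan(\pi/m)\in[\pi/m,1]$. The plane splits into $m$ sectors. In suitable orthonormal coordinates each sector is $\{|y_2|\le by_1\}$, and $h_{\Pi_m}(y)=y_1$ on it.

Let $D\ge4$. Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals 1 on $[-1+2/D,1-2/D]$ and vanishes outside $[-1+1/D,1-1/D]$. Declare a point $y$ of a sector *active* with probability
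$$\chi(y)=\mathbf 1\{1/D\le y_1\le D\}\,\psi\big(y_2/(by_1)\big).$$
If it is active, add $\kappa b\omega$ to $y_2$, where $\kappa=D^{-2}d^{-1/4}$ and $\omega$ is uniform on $[-1,1]$. Since $\kappa b\le by_1/D$, the point stays in its sector, and $h_{\Pi_m}$ is unchanged.

Suppose that $y$ has the standard Gaussian density $\varphi$. In each sector, the operation changes the density by
$$\mathbb E_\omega(\chi\varphi)(y_1,y_2-\kappa b\omega)-(\chi\varphi)(y_1,y_2).$$
We have $|\partial_2^2(\chi\varphi)|\le C_Db^{-2}$ and $\mathbb E\omega=0$, so the change is at most $C_D\kappa^2$ in absolute value. It vanishes for $|y|>\sqrt2D$. The likelihood ratio is therefore uniformly $1+O_D(d^{-1/2})$. It has mean 1, so its second moment is at most $1+C_D/d$.

Also, $\chi(y)=1$ whenever $\sqrt2/D\le|y|\le D$ and the angle from $y$ to the axis of its sector is at most $(1-2/D)\pi/m$. This uses convexity of the tangent. So the activation probability tends to 1 as $D\to\infty$, uniformly in $m$.

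Let $G$ be standard Gaussian in $\mathbb R^d$, and put $\Gamma=G/\sqrt d$. Fix $D=D(\theta)$ so that both the activation probability and $\Pr(1/D\le|\Gamma|\le D)$ are at least $1-\beta$. Apply the operation independently to the $q$ planar components of $G$, and let $J$ be the set of active components. Then $\Gamma$ is displaced by
$$V_1=\frac{\kappa b}{\sqrt d}\sum_{j\in J}\omega_je_j,\qquad\text{where}\quad\frac{\kappa b}{\sqrt d}\ge c\sqrt{t_m/d},$$
and the $e_j$ are orthonormal vectors determined by $\Gamma$.

We have $h_m(\Gamma+V_1)=h_m(\Gamma)$. By independence, the likelihood ratio of $\Gamma+V_1$ with respect to $\Gamma$ has second moment at most $(1+C/d)^q\le C$. The function $u=g-h_m$ is 1-homogeneous, so $\mathbb Eu(\Gamma)^2=\|u\|^2\le s^2$. Conditional symmetry of $V_1$ and Cauchy–Schwarz now give
$$\mathbb E\Delta_\Gamma(V_1)=\mathbb Eu(\Gamma+V_1)-\mathbb Eu(\Gamma)\le Cs.\tag{14}$$

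**Step 2: $g$ is nearly affine on sets of large volume.** Let $V_2=\sqrt s\,\Gamma'$ and $V_3=\omega_0\Gamma$. Here $\Gamma'$ is a copy of $\Gamma$, $\omega_0$ is uniform on $[-1,1]$, and both are independent of everything else. By homogeneity and $\|g\|\le2$,
$$\mathbb E\Delta_\Gamma(V_2)=(\sqrt{1+s}-1)\,\mathbb Eg(\Gamma)\le s,\qquad\Delta_\Gamma(V_3)=0 .$$
Put $V=(V_1+V_2+V_3)/3$ and $Z=\Delta_\Gamma(V)/s+|V|$. By (14) and convexity, $\mathbb EZ\le C_3$ for some $C_3=C_3(\theta)$. Markov's inequality shows that, with probability at least $1-4\beta$,
$$1/D\le|\Gamma|\le D,\qquad|J|\ge q/2,\qquad\mathbb E[Z\mid\Gamma,J]\le C_3/\beta.\tag{15}$$
Let $R=2D+2C_3/\beta$, and define the symmetric convex sets
$$S_x=\{v:\Delta_x(v)\le Rs,\ |x\pm v|\le R\}.$$
Condition on a pair $(\Gamma,J)$ satisfying (15). Then $V\in S_\Gamma$ with probability at least $1/2$.

We next bound the conditional density of $V$. Since $|y_2|\le y_1$ in each sector, the distance from $\Gamma$ to the span of the $e_j$ is at least $|\Gamma|/\sqrt2$. So $V_1+V_3$ is uniform on a parallelotope of dimension $|J|+1$ and volume at least $c^d(t_m/d)^{|J|/2}$. Adding the component of $V_2$ in the span of this parallelotope cannot increase the maximum of the density. The orthogonal component of $V_2$ is an independent Gaussian vector of dimension $d-1-|J|$. The density of $V$ is thus at most
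$$C^d(d/t_m)^{|J|/2}(d/s)^{(d-1-|J|)/2}=C^d(d/s)^p\eta^{|J|/2}\le(C\eta^{1/4}d/s)^p,$$
where we used $|J|\ge q/2\ge p/2$. It follows that
$$\operatorname{vol}(S_\Gamma)\ge v_0:=\big(cs/(\eta^{1/4}d)\big)^p .$$
Consequently, the set $\mathcal U=\{x:1/D\le|x|\le D,\ \operatorname{vol}(S_x)\ge v_0\}$ satisfies
$$\Pr(\Gamma\in\mathcal U)\ge1-\theta^2/4.\tag{16}$$

**Step 3: covering $\mathcal U$.** We use the Macbeath region argument of Ewald, Larman and Rogers (1970). Let $\mathcal E=\{(y,r):|y|\le R,\ r\ge g(y)\}$. For $x\in\mathcal U$, set
$$\tilde x=(x,g(x)+Rs),\qquad M_x=\{\xi\in\mathbb R^{d+1}:\tilde x\pm\xi\in\mathcal E\}.$$
The set $M_x$ projects onto $S_x$, and its fibre over $v\in S_x$ has length $2(Rs-\Delta_x(v))$. Over $S_x/2$ this length is at least $Rs$, so $\operatorname{vol}(M_x)\ge2^{-d}v_0Rs$. Moreover, $\tilde x+M_x$ lies between the graphs of $g$ and $g+2Rs$ over $RB_d$. That region has volume $2Rs\operatorname{vol}(RB_d)$.

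Choose a maximal family $x_1,\dots,x_N\in\mathcal U$ for which the sets $\tilde x_i+M_{x_i}/5$ are disjoint. Comparing volumes, and using $\operatorname{vol}(RB_d)\le(C/d)^p$, gives
$$N\le10^{d+1}\operatorname{vol}(RB_d)/v_0\le(C\eta^{1/4}/s)^p.\tag{17}$$

Let $y\in\mathcal U$. By maximality, $\tilde x_i+\xi=\tilde y+\zeta$ for some $i$, with $\xi\in M_{x_i}/5$ and $\zeta\in M_y/5$. Combine the points $\tilde x_i-5\xi$ and $\tilde y\pm5\zeta$ of $\mathcal E$ with weights $1/6$ and $5/6$. This shows that $\tilde x_i+\frac{10}3\zeta$ and $\tilde x_i-5\zeta$ belong to $\mathcal E$. So $\zeta\in\frac3{10}M_{x_i}$, and $\tilde y-\tilde x_i=\xi-\zeta\in M_{x_i}/2$. Projecting to $\mathbb R^d$, we conclude that the sets $x_i+S_{x_i}/2$ cover $\mathcal U$.

**Step 4: the brackets.** Fix $x=x_i$ and $S=S_x$. Let $\ell$ be a linear function with $\ell\le g$ and $\ell(x)=g(x)$. For $v\in S$, the two nonnegative numbers $(g-\ell)(x\pm v)$ sum to $2\Delta_x(v)\le2Rs$. So if $h\in\mathcal H$ and $\|h-g\|_\infty\le\epsilon/\theta\le s$, then
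$$-Rs\le h-\ell\le3Rs\quad\text{on }x+S .$$
Every subgradient of $h-\ell$ at a point of $x+S/2$ therefore lies in $8Rs\,S^\circ$. Write $h-\ell=h_K$. On $x+S/2$, this function agrees with the support function of $K\cap8Rs\,S^\circ$.

Homogeneity and $|x|\le R/2$ give $x\in S$, so $x+S/2\subset2S$. Let $\gamma=\theta\epsilon/(2D)\le s$. By Lemma 3(ii), the functions $h$ split into at most $\exp((Cs/\gamma)^p)$ groups, each of diameter at most $\gamma$ on $x+S/2$.

Take the common refinement of these $N$ partitions. By (17), the logarithm of its size is at most $(C\eta^{1/4}/\epsilon)^p$. This is at most $\theta\epsilon^{-p}$ if we choose $\eta$ with $C\eta^{1/4}\le\theta$.

Two functions in one group differ by at most $D\gamma=\theta\epsilon/2$ at the directions of points of $\mathcal U$. At the other directions, whose measure is at most $\theta^2/4$ by (16), they differ by at most $2\epsilon/\theta$. So the pointwise infimum and supremum of each group form a bracket of size at most $\theta\epsilon$. ∎

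### 3.4 Proof of Theorem 3

The upper bound rests on the fact that the entropy $(C/\gamma)^p$ suffices for accuracy $\gamma/d$ in $L^2$.

**Lemma 5.** *For $0<\gamma\le1$, the class $\{h_K:K\in\mathcal C(1)\}$ has a $(\gamma/d)$-net in $L^2(\mathbb P)$ of log-cardinality at most $(C/\gamma)^p$.*

*Proof.* We smooth by Moreau envelopes, a tool also used by Wang (2026) in fixed dimension. To $K\in\mathcal C(1)$ associate
$$F(x)=\tfrac12(h_K(x)+2|x|)^2,\qquad F_s(x)=\min_y\Big\{F(y)+\frac{|x-y|^2}{2s}\Big\}.$$
Both functions are convex and 2-homogeneous, and $0\le F_s\le F\le\frac92|x|^2$. Convexity then gives $|\nabla F_s(x)|\le18|x|$. We use the standard facts that $\nabla F_s$ is $s^{-1}$-Lipschitz, that $\partial_sF_s=-\frac12|\nabla F_s|^2$, and that $F_s\to F$ as $s\downarrow0$.

*The envelope separates bodies.* Let $F'$ correspond to another set $K'\in\mathcal C(1)$. Put $u_s=F_s-F'_s$ and $\bar F_s=(F_s+F'_s)/2$, so that $\partial_su_s=-\langle\nabla\bar F_s,\nabla u_s\rangle$. For a standard Gaussian vector $G$, integration by parts gives
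$$\frac d{ds}\mathbb Eu_s(G)^2=\mathbb E\Big[u_s(G)^2\big(\Delta\bar F_s(G)-\langle G,\nabla\bar F_s(G)\rangle\big)\Big]\ge-9(d+4)\,\mathbb Eu_s(G)^2 .$$
Here we used that the Laplacian $\Delta\bar F_s$ is nonnegative, that $\langle x,\nabla\bar F_s(x)\rangle=2\bar F_s(x)\le9|x|^2$, and that $\mathbb E|G|^6=(d+4)\mathbb E|G|^4$. On the sphere $|F-F'|\ge|h_K-h_{K'}|$. Integrating up to $s=1/d$ therefore gives
$$\|h_K-h_{K'}\|\le C\|F_{1/d}-F'_{1/d}\|.\tag{18}$$

*The envelope lies in a Sobolev ball.* Let $s=1/d$. The map $x\mapsto x+s\nabla F_s(x)$ is Lipschitz and injective, and sends $B_d$ into $(1+18/d)B_d$. Almost everywhere the eigenvalues of $s\nabla^2F_s$ lie in $[0,1]$, so the Jacobian is at least $2^{s\Delta F_s}$. Since $\Delta F_s$ is 0-homogeneous, the area formula gives
$$\int2^{\Delta F_s/d}\,d\mathbb P\le e^{18}.$$
Hence $\|\Delta F_s\|\le Cd$. The spherical Laplacian of $F_s$ equals $\Delta F_s-2dF_s$, so it too has norm at most $Cd$.

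*Covering the Sobolev ball.* Group the spherical harmonics into blocks. Block 0 contains the degrees up to $d$, and block $j\ge1$ contains the degrees in $(2^{j-1}d,2^jd]$. Block $j$ has dimension at most $2\binom{2^jd+d-1}{d-1}\le(C2^j)^{d-1}$.

The eigenvalue in degree $l$ is $l(l+d-2)\ge l^2$. So the component of $F_{1/d}$ in block $j$ has norm at most $C4^{-j}$, and the part beyond block $k$ has norm at most $C4^{-k}/d$. Cover each block $j\le k$ to accuracy $2^{j-k}4^{-k}/d$ by the volume argument. This gives a cover of radius $C4^{-k}/d$ and log-cardinality at most
$$\sum_{j=0}^k(C2^j)^{d-1}\log(Cd\,8^{k-j})\le(C2^k)^{d-1}.$$
Choose $4^{-k}$ comparable to a small multiple of $\gamma$, and apply (18). ∎

From now on let $\gamma=(\sigma^2/n)^{1/(p+2)}$, so that the claimed rate is $\gamma^2/d^2$. The assumption on $n$ makes $\gamma$ smaller than any prescribed absolute constant.

**Upper bound.** Let $A$ be a large absolute constant. Let $\tilde h$ minimize $Q$ over an $(A\gamma/d)$-net $\mathcal N$ from Lemma 5. For $h\in\mathcal N$, the function $u=h-h^*$ satisfies $|u|\le2$. Since $\sigma\ge1$,
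$$\mathbb Ee^{-nQ(h)/(4\sigma^2)}=\big(\mathbb Ee^{-u(X_1)^2/(8\sigma^2)}\big)^n\le e^{-n\|u\|^2/(16\sigma^2)}.$$
Summing over $\mathcal N$ and applying Jensen's inequality gives
$$\mathbb E\|\tilde h-h^*\|^2\le4\,\mathbb EQ(\tilde h)+\frac{16\sigma^2\log|\mathcal N|}n\le\frac{4A^2\gamma^2}{d^2}+16\Big(\frac CA\Big)^p\gamma^2 .$$
For large $A$ we have $(C/A)^p\le d^{-2}$ for all $d\ge2$.

**Lower bound.** We use caps and Assouad's method, as in Guntuboyina (2012). We choose the caps at random and allow overlaps, to avoid an exponential loss in $d$.

Let $\rho=\sqrt{1-\gamma}$ and $\mu=\mu(\gamma)$. Since $\gamma\le1/2$, the integral in (12) shows that $\mu((1-1/d)\gamma)\ge\mu/3$. On this smaller cap $\langle X,v\rangle-\rho\ge\gamma/(2d)$. Hence $\alpha=\mathbb E(\langle X,v\rangle-\rho)_+^2$ satisfies
$$\frac{\mu\gamma^2}{12d^2}\le\alpha\le\mu\gamma^2\le\frac{\sigma^2}{2n}.$$

Draw $N=\lfloor1/(2\mu)\rfloor\ge1/(4\mu)$ independent uniform unit vectors $v_i$. Let $E_i$ be the part of the cap $\{\langle v_i,\cdot\rangle>\rho\}$ that lies in none of the other caps, and put $\alpha_i=\int_{E_i}(\langle v_i,x\rangle-\rho)^2d\mathbb P(x)$. A given point avoids the other caps with probability at least $1/2$. So we can fix the $v_i$ with
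$$\sum_i\alpha_i\ge N\alpha/2\ge c\gamma^2/d^2 .$$

For $I\subset\{1,\dots,N\}$, let $K_I=\operatorname{conv}(\rho B_d\cup\{v_i:i\in I\})$. On $E_i$, the function $h_{K_I}$ equals $\langle v_i,\cdot\rangle$ if $i\in I$, and $\rho$ otherwise. Changing the membership of $i$ changes $h_{K_I}$ by at most $(\langle v_i,\cdot\rangle-\rho)_+$. The Kullback–Leibler divergence between the two laws of the data is thus at most $n\alpha/(2\sigma^2)\le1/4$.

By the two-point inequality, under a uniformly random $I$ every estimator has expected squared error at least $c\alpha_i$ on $E_i$. The sets $E_i$ are disjoint, so summing over $i$ proves the lower bound. ∎

## Appendix A. Auxiliary entropy bounds

We first record Bronshtein's bound, with a proof that tracks the dimension.

**Lemma 6.** *For $0<\gamma\le1$, the $\gamma$-entropy of $\mathcal C(1)$ in the Hausdorff metric is at most $(C/\gamma)^p$.*

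*Proof.* Let $\phi_K=\frac12\operatorname{dist}(\cdot,K)^2$. Its gradient is 1-Lipschitz, and has norm at most 3 on $\Sigma=2\mathbb S^{d-1}$.

Given a unit vector $u$, start at a point of $K$ that attains $h_K(u)$, and move in direction $u$ until reaching $x\in\Sigma$. Then $\operatorname{dist}(x,K)=\langle x,u\rangle-h_K(u)$, while $\operatorname{dist}(x,K')\ge\langle x,u\rangle-h_{K'}(u)$ for any $K'\in\mathcal C(1)$. Both distances are at least 1. By symmetry in $K$ and $K'$,
$$\|h_K-h_{K'}\|_\infty\le\sup_\Sigma|\phi_K-\phi_{K'}| .$$

Take an $\alpha$-net of $\Sigma$ with at most $(C/\alpha)^{d-1}$ points. Since $\Sigma$ is connected, the net can be ordered so that each point after the first is within $2\alpha$ of an earlier one. At each point, record $\phi_K$ rounded to $\alpha^2\mathbb Z$, and $\nabla\phi_K$ rounded to a fixed maximal $\alpha$-separated subset of $\mathbb R^d$.

Within distance $2\alpha$ of its point, a record determines $\phi_K$ up to $C\alpha^2$ and $\nabla\phi_K$ up to $C\alpha$. So there are at most $(C/\alpha)^{d+2}$ choices for the first record, and at most $C^d$ for each later one. Together the records determine $\phi_K$ on $\Sigma$ up to $C\alpha^2$. Take $\alpha=c\sqrt\gamma$. ∎

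*Proof of Lemma 3(i).* Let $h_K\in\mathcal H(1)$ and $v\in K$. Then $1\ge\mathbb E\langle v,X_1\rangle_+^2=|v|^2/(2d)$, so $K\subset\sqrt{2d}\,B_d$. Also $\mathbb Eh_K(G)\le\sqrt d$ for a standard Gaussian $G$. By Sudakov's inequality, $K$ is covered by $e^{Cd}$ unit balls. Their centres $y_j$ can be taken from a fixed net of $\sqrt{2d}\,B_d$ of size at most $(Cd)^d$. Omitting empty pieces,
$$h_K=\max_j\big(\langle y_j,\cdot\rangle+h_{(K-y_j)\cap B_d}\big).$$
By Lemma 6, the entropy is at most $e^{Cd}\big(d\log(Cd)+(C/\gamma)^p\big)\le(C'/\gamma)^p$. ∎

*Proof of Lemma 3(ii).* We use Milman's theorem (Milman, 1986; Pisier, 1989, Chapter 7). For every symmetric convex body $S$, there is a centred ellipsoid $E$ such that $e^{Cd}$ translates of $E$ cover $S$, and $e^{Cd}$ translates of $E^\circ$ cover $S^\circ$.

The claim is invariant under linear maps, so we may assume that $E=B_d$. Doubling the radii gives
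$$S\subset\bigcup_i(x_i+2B_d),\qquad S^\circ\subset\bigcup_j(y_j+2B_d),$$
with at most $e^{Cd}$ centres $x_i\in S$ and $y_j\in S^\circ$. For $K\subset S^\circ$, put $K_j=(K-y_j)\cap2B_d$. Then $h_K$ is the maximum of $\langle y_j,\cdot\rangle+h_{K_j}$ over the nonempty $K_j$.

For each $i$, consider the Euclidean norm $|v|_i=(|v|^2+\langle v,x_i\rangle^2)^{1/2}$. Every $v\in K_j$ has $|v|\le2$ and $|\langle v,x_i\rangle|\le2$, so $|v|_i\le3$. Also, $|\langle v,x\rangle|\le3|v|_i$ for all $v\in\mathbb R^d$ and $x\in x_i+2B_d$. Lemma 6 in the norm $|\cdot|_i$ therefore bounds the $\gamma$-entropy of the functions $h_{K_j}$ on $x_i+2B_d$ by $(C/\gamma)^p$. Summing over the pairs $(i,j)$, and recording which $K_j$ are empty, gives entropy at most $e^{2Cd}(1+(C/\gamma)^p)\le(C'/\gamma)^p$. ∎
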